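\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\ud}{\underline d}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\underline{#1}}\ }

\begin{document}
\title{\Large\textbf{REINFORCEMENT WITHOUT RECURRENCE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Volkov (2006) asked whether vertex-reinforced random walk on $\Z$ is recurrent whenever its weights have order $k^\alpha$ with $\alpha<1$, and whether the set of sites visited infinitely often can be infinite without being all of $\Z$. Qin (2026) resolved both questions for nondecreasing weights. We resolve them as posed, without monotonicity, and both answers are reversed. There are weights of order $k^\alpha$ under which the walk (i) is transient almost surely, for every $\alpha\in[0,1/2)$; (ii) is transient with positive probability, for every $\alpha\in[1/2,1)$; and (iii) with positive probability visits exactly a half-line infinitely often, for every $\alpha\in(1/2,1)$. Above $1/2$, we adapt a contagion argument from the economics of data accumulation to locate the walk's reach around its most visited sites, and design weights that move those sites as fast as that reach grows, or faster.
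\end{abstract}

\section{Introduction}

A walker drawn to familiar places should come home at least as readily as one who moves at random. On the integers the random walker comes home with probability one, so self-attraction seems to leave two outcomes: the walker gets stuck, or it returns everywhere forever. The standard test of this intuition is the vertex-reinforced random walk \citep{Pem}, which steps to a neighbor with probability proportional to a weight $w(k)$, where $k$ counts earlier visits to that neighbor. Linear weights trap it on five sites \citep{PV,Tar}. \citet{Vol} showed that weights of order $k^\alpha$ with $\alpha<1$ never trap it, and asked what happens instead. Is the walk recurrent (his Problem 3)? Can the set of sites visited infinitely often be infinite and yet not all of $\Z$ (his Problem 1)?

\citet{Qin} recently answered yes and no, respectively, for nondecreasing weights. Volkov's class does not require monotonicity. For the full class, recurrence has to our knowledge remained undecided at every exponent, including $\alpha=0$.

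Our starting point is that the walk runs on the same feedback loop as the data-driven economy of \citet{FKX}.

\emph{Stock $\to$ Activity.} In that economy, tasks with more data become more productive and are performed more. Here, sites with more past visits tend to carry more weight and are visited more.

\emph{Activity $\to$ Stock.} Performing a task generates data that spills over to related tasks. Here, time spent at a site generates visits to its two neighbors.

The strength of the loop is $\beta=\alpha/(1-\alpha)$, so it is superlinear exactly when $\alpha>1/2$. Following it through gives four findings.
\begin{enumerate}
\item \emph{Escape under weak feedback:} For $\alpha\le1/2$, raising the single value $w(0)$ can make the walk transient.
\item \emph{Slow contagion:} For $\alpha>1/2$, our walks concentrate on a bounded core. At time $n$ their excursions reach distance $\log\log n/\log\beta+O(1)$ from it.
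\item \emph{A moving core:} Weights of order $k^\alpha$ can steer the core. If it outruns the contagion, the walk is transient.
\item \emph{Half-lines:} If the core exactly keeps pace, the walk returns forever to a half-line and to no other site.
\end{enumerate}
Thus Problem 3 has a negative answer for every $\alpha\in[0,1)$, and Problem 1 has a positive answer for every $\alpha\in(1/2,1)$ (Propositions \ref{prop:weak} and \ref{prop:strong}).

\textbf{Connection to the literature.} The closest work is \citet{Qin}, whose coupling excludes one-sided escape for every nondecreasing weight. Earlier, \citet{CK} and \citet{Sin} proved recurrence for nondecreasing weights with $\alpha<1/2$. Our examples show that none of these results survives without monotonicity. For the full class, \citet{Sch} proved that when $\alpha<1/2$ the walk is either almost surely recurrent or almost surely transient, and viewed this as evidence for recurrence. We show that the second alternative occurs, and that the dichotomy itself fails above $1/2$.

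From \citet{FKX} we take two devices: a change of clock that makes accumulation autonomous, and a chaining argument that carries a lower bound across one link of a network each time the overall stock doubles. Approximating a reinforced walk by a differential equation goes back to \citet{Pem} and \citet{Ben}. Our sums of reciprocal weights follow \citet{Dav}, \citet{Tar}, \citet{CK} and \citet{Sin}. One step in the proof of Proposition \ref{prop:weak} is a version of the domino argument of \citet{Sch}.

\section{The Walk as an Accumulation Process}\label{sec:model}

\paragraph{The walk.} Fix $w:\{0,1,\dots\}\to(0,\infty)$ and let $X_0=0$. Write $Z_n(x)=\#\{k\le n:X_k=x\}$ and $w_n(x)=w(Z_n(x))$. Given the past, the walk steps to $y=X_n\pm1$ with probability
\[
\frac{w_n(y)}{w_n(X_n-1)+w_n(X_n+1)}.
\]

\begin{assumption}[Weights of order $k^\alpha$]\label{ass}
For some $\alpha\in[0,1)$, the ratio $w(k)/(k+1)^\alpha$ is bounded above and away from zero.
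\end{assumption}

\paragraph{Long-run regimes.} Let $\I$ be the set of sites visited infinitely often. The walk is \emph{recurrent} if $\I=\Z$ and \emph{transient} if $\I=\emptyset$. We use two published facts under Assumption \ref{ass}. The range is almost surely infinite \citep[Theorem 2]{Vol}. If $\alpha<1/2$, the walk is almost surely recurrent or almost surely transient \citep[Theorem 1.1]{Sch}.

\paragraph{Heights and clocks.} Let $W(k)=\sum_{i<k}1/w(i)$, and call $V_n(x)=W(Z_n(x))$ the \emph{height} of $x$. The \emph{conductance} of step $k$ is $w_k(X_k)w_k(X_{k+1})$. For neighbors $x,y$, define the clocks
\[
Y_n(x,y)=\sum_{k<n}\frac{\mathbf 1\{X_k=x,\,X_{k+1}=y\}}{w_k(x)w_k(y)},\qquad
\theta_n(x)=\sum_{k<n}\frac{\mathbf 1\{X_k=x\}}{w_k(x)\big(w_k(x-1)+w_k(x+1)\big)}.
\]
We write $\Delta$ for the increment from time $n$ to time $n+1$.

\begin{lemma}[Accumulation]\label{lem:clock}
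For every weight $w$:
\begin{itemize}
\item[(i)] \textbf{Clocks.} $Y(x,x\pm1)-\theta(x)$ are martingales.
\item[(ii)] \textbf{Heights.} $\Delta V_n(x)=\sum_{y=x\pm1}w_n(y)\,\Delta Y_n(y,x)$.
\end{itemize}
\end{lemma}

\subsection{Discussion}

\paragraph{D1: A common clock.} Crossings of an edge alternate in direction. Together with Lemma \ref{lem:clock}(i), this makes the clocks of heavily visited sites nearly agree, provided the weights do not oscillate too often. If $w=f\circ W$, part (ii) then suggests that heights follow
\begin{equation}\label{eq:ode}
\frac{ds_x}{d\theta}=f(s_{x-1})+f(s_{x+1}).
\end{equation}
Under Assumption \ref{ass}, $f(s)$ has order $s^\beta$ with $\beta=\alpha/(1-\alpha)$. When $f(s)=s^\beta$, writing $s_x=D_{x-1}+D_{x+1}$ with $dD_x/d\theta=s_x^\beta$ gives the data dynamics of \citet{FKX}, with nearest-neighbor spillovers and with $\beta$ in place of their $\sigma\eta$.

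\paragraph{D2: Connectedness.} Their contagion result assumes that any two tasks are joined by a chain of bounded length. On $\Z$ chains are arbitrarily long and each link loses a power $\beta$. Contagion therefore has a speed, and its source may move away faster.

\section{Escape under Weak Feedback}\label{sec:weak}

We begin with $\alpha\le1/2$, where one modified weight is enough.

\begin{proposition}[Transience from a single weight]\label{prop:weak}
If $0<\alpha\le1/2$, let $w(k)=k^\alpha$ for $k\ge1$. If $\alpha=0$, let $w(1)=1$ and $w(k)=2$ for $k\ge2$. When $w(0)$ is sufficiently large:
\begin{itemize}
\item[(i)] \textbf{Escape.} The walk is transient with probability at least $1/2$.
\item[(ii)] \textbf{Almost sure escape.} If $\alpha<1/2$, it is transient almost surely.
\end{itemize}
\end{proposition}

The walk runs through new territory and leaves behind a trail of sites visited once. Occasionally it slips back. Reinforcement then holds it near the place where it slipped, because the trail has the lowest weight available. The proof shows that the resulting erosion never catches up with the growth of the trail.

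\section{Can the Core Outrun Contagion?}\label{sec:strong}

When $\alpha>1/2$, visits can concentrate on a few sites, and escape requires moving the whole concentration. Our main result does so at any chosen multiple of the speed of contagion.

\begin{proposition}[Three long-run regimes]\label{prop:strong}
Let $1/2<\alpha<1$, $\nu\ge0$, and $\rho_n=\log\log n/\log\beta$. There is a weight satisfying Assumption \ref{ass} such that, with positive probability,
\[
\liminf_{n\to\infty}\big(X_n-(\nu-1)\rho_n\big)
\quad\text{and}\quad
\limsup_{n\to\infty}\big(X_n-(\nu+1)\rho_n\big)
\]
are both finite. On this event:
\begin{itemize}
\item[(i)] \textbf{Recurrence.} If $\nu<1$, then $\I=\Z$.
\item[(ii)] \textbf{Half-line.} If $\nu=1$, then $\I=\{m,m+1,\dots\}$ for some $m\in\Z$.
\item[(iii)] \textbf{Transience.} If $\nu>1$, then $\I=\emptyset$.
\end{itemize}
\end{proposition}

\subsection{Speed of Contagion}

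Divide time into periods over which the largest height $M$ grows by a bounded factor. Each lasts about $M^{1-\beta}$ on the common clock. By \eqref{eq:ode}, a site of height $pM$ lifts its neighbors to height about $p^\beta M$ within one period. Chaining over $k$ periods gives height at least $Me^{-C\beta^k}$ at distance $k$. This remains large until $\beta^k$ is comparable to $\log M$, which explains $\rho_n$. We prove a matching upper bound. The half-line requires both bounds up to an additive constant.

\subsection{Steering the Core}

The core passes through each range of heights only once, so we can write instructions into $f$ one range at a time. A steep \emph{staircase} confines growth to one edge. A \emph{gate}, where $f$ drops, sends a wave outward in each direction. Whichever wave first lifts a site past the gate determines the new position of the core. The trail left by the previous move makes the two waves slightly different, so the length of the gate selects the winner.

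These instructions make $f$ grow much faster than $s^\beta$ when $\beta$ is near one. We restore the average exponent with long \emph{ramps} on which $f$ is linear. A ramp spreads the core into a bell curve. The center of the bell remembers the direction of travel, and refocusing it takes few instructions relative to the length of the ramp.

\section{Conclusion}

For no $\alpha<1$ does the order of growth of the weights guarantee recurrence on $\Z$. Above $1/2$, the set of sites visited infinitely often can also be a half-line.

Three questions are not decided here. For $\alpha\ge1/2$ our conclusions hold with positive probability, which answers Volkov's problems, but we do not show that they hold almost surely. We do not know whether half-lines occur at $\alpha=1/2$. Finally, in Proposition \ref{prop:strong} the ratio $w(k)/k^\alpha$ keeps oscillating, and we do not know whether escape is possible for $\alpha>1/2$ when it converges.

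\newpage
\appendix
\begin{center}\Large\textbf{APPENDIX}\end{center}

\paragraph{Organization.} Appendix \ref{app:weak} proves Lemma \ref{lem:clock} and Proposition \ref{prop:weak}. Appendix \ref{app:steer} constructs the weights for Proposition \ref{prop:strong} and is deterministic. Appendix \ref{app:walk} shows that the walk follows the construction. The letters $c,C$ denote positive constants that may change from line to line.

\section{Proofs}

\subsection{Sections \ref{sec:model} and \ref{sec:weak}: Accumulation and Weak Feedback}\label{app:weak}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:clock}}]
The conditional mean of $\Delta Y_n(x,y)$ is $\Delta\theta_n(x)$. A step from $y$ to $x$ raises $V(x)$ by $1/w_n(x)$, which equals $w_n(y)\Delta Y_n(y,x)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:weak}}]
Let $A=w(0)\ge1$, and let $\tau$ be the first time that $|X|=n$. It is almost surely finite. Constants do not depend on $A$ or $n$.

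Define $T(y)$ by $T_0(y)=0$ and $\Delta T_k(y)=w_k(y)\Delta\theta_k(y)$. The increments of $V(y)$ lie in $[0,1]$, and its compensator is $Q(y)=T(y-1)+T(y+1)$. Hence $e^{Q(y)/2-V(y)}$ and $e^{V(y)-2Q(y)}$ are supermartingales. Except with probability $Ce^{-K/2}$, at all times
\begin{equation}\label{eq:QV}
Q(y)\le2V(y)+K,\qquad V(y)\le2Q(y)+K.
\end{equation}

\step{Step 1: A budget for backtracking.}
For an edge $e$, let $c_1,c_2,\dots$ be the conductances of its successive crossings up to time $\tau$, with $c_i=\infty$ if there is no $i$th crossing. Then $c_1\ge A$ and $c_2\le c_3\le\cdots$. Sum the reciprocal conductances of all steps, with a plus sign for steps away from the origin and a minus sign otherwise. This sum is a submartingale by Lemma \ref{lem:clock}(i). Edge $e$ contributes at most $1/A-(1/c_2-1/c_3)$. Stopping at bounded times and using Fatou's lemma gives
\begin{equation}\label{eq:budget}
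\sum_e\E\big[1/c_2-1/c_3\big]\le2n/A.
\end{equation}
If the inner endpoint has $k$ visits just before the second crossing, then $c_3/c_2\ge w(k+1)/w(k)$.

Call $x$ \emph{$k$-steep} if, at some time up to $\tau$, it has at most one visit while a neighbor has more than $k$. The next two steps prove:

\emph{Claim.} For each $\varepsilon>0$ there is $k$ such that, for all large $A$ and all $n$, the expected number of $k$-steep sites in $(-n,n)$ is at most $\varepsilon n$.

\step{Step 2: The claim for $\alpha<1/2$.}
Define $\widetilde T(y)$ like $T(y)$ but with $w(0)$ replaced by $1$. At a departure from $y$ with an unvisited neighbor, the chance of stepping to an unvisited site is at least $\Delta\widetilde T(y)$. Such departures therefore contribute at most $2$ to $\widetilde T(y)$ in expectation. The others contribute at most $T(y)$.

Fix $x$. By \eqref{eq:QV} and Markov's inequality, except with probability $C/K$,
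\[
\widetilde T(x+i)\le CKi^2\big(1+Z(x+i-1)\big)^{1-\alpha}\quad\text{for all }i\ge1\text{ and all times}.
\]
Also $Z(y)-1\le C\,\widetilde T(y)\max_\pm(1+Z(y\pm1))^\alpha$. Thus $z_i=\log(1+Z(x+i))$ satisfies
\[
z_i\le\alpha\max(z_{i-1},z_{i+1})+(1-\alpha)z_{i-1}+\log(CKi^2).
\]
If $\alpha=0$, this bounds $z_1-z_0$. Otherwise, whenever $z_i-z_{i-1}>\log(CKi^2)$,
\[
\alpha(z_{i+1}-z_i)\ge(1-\alpha)(z_i-z_{i-1})-\log(CKi^2).
\]
Since $(1-\alpha)/\alpha>1$, a sufficiently large $z_1-z_0$ would make the differences grow forever. Only finitely many sites have been visited, so $z_1-z_0$ is bounded in terms of $K$. The left neighbor is symmetric, and the claim follows.

\step{Step 3: The claim for $\alpha=1/2$.}
Now $c_i\ge i/C$ and $1/c_2-1/c_3\ge c_2^{-3}/4$. By \eqref{eq:budget} and H\"older's inequality, $\sum_e\E[1/c_2]\le CnA^{-1/3}$.

For $e=\{y,y+1\}$, Lemma \ref{lem:clock}(i) writes $\theta(y)-\theta(y+1)$ as an alternating sum of the $1/c_i$ plus a martingale of variance at most $\E\sum_ic_i^{-2}\le A^{-2}+C\,\E[1/c_2]$. Let $m_e$ be the supremum of $|\theta(y)-\theta(y+1)|$ up to $\tau$. Doob's inequality gives $\sum_e\E m_e\le CnA^{-1/6}$. By the Hardy--Littlewood maximal inequality, all but $CnA^{-1/6}$ sites $x$, in expectation, satisfy
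\begin{equation}\label{eq:lip}
|\theta(y)-\theta(x)|\le|y-x|/60\quad\text{for all $y$ and all times up to }\tau.
\end{equation}

Fix $x$ and put $K_y=K(1+|y-x|)^2$ for an integer $K$. Except with probability $C/K$, the following hold for all neighbors $y,z$.
\begin{itemize}
\item[(a)] After the $K_y$th crossing of $\{y,z\}$, the difference $\theta(y)-\theta(z)$ oscillates by at most $1/60$. Indeed, the remaining alternating sum and martingale variance are $O(1/K_y)$.
\item[(b)] Up to that crossing, $T(y)\le K_y^2$. Indeed, $T(y)$ compensates the increments of $V(z)$ due to arrivals from $y$, so its mean is at most $K_y$.
\item[(c)] Once $y$ is visited, its weight is at most $S(y):=2(K_y+Q(y))$. This follows from \eqref{eq:QV} and $\sqrt k\le1+W(k)$.
\end{itemize}
Assume these and \eqref{eq:lip}. Take $m\le\tau$ with $Z_m(x)\le1$, so that $\theta_m(x)\le1$. For $k\le m$, set
\[
g_k(y)=\exp\big(-|y-x|+30(\theta_m(y)-\theta_k(y))\big),\qquad\Phi_k=\sum_yS_k(y)g_k(y).
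\]
By \eqref{eq:lip}, $g_k(y)\le Ce^{-|y-x|/2}$. If $X_k=y$, then (c) gives
\[
\Delta\Phi_k\le\Delta T_k(y)\sum_{z=y\pm1}\big(2g_{k+1}(z)-15g_{k+1}(y)\big).
\]
After the $K_y$th crossing of $\{y,z\}$, (a) gives $g(z)\le e^{3/2}g(y)$, so that summand is negative. By (b), all remaining summands total at most $C\sum_yK_y^2e^{-|y-x|/2}$. Hence $\Phi_m\le CK^2$. By (c), this bounds $Z_m(x\pm1)$ in terms of $K$. Choosing $K$ and then $A$ large proves the claim.

\step{Step 4: Most of the trail is visited once.}
Suppose $x\ne0$ is not $k$-steep and is visited twice by time $\tau$. One possibility is that its first departure is inward while its inner neighbor has at most $k$ visits. This has probability at most $w(k)/A$. Otherwise its outer edge is recrossed while $x$ has one visit, and then $1/c_2-1/c_3\ge c/w(k)$ on that edge. By \eqref{eq:budget} and the claim, the expected number of sites $x\neq0$ visited at least twice is at most $\varepsilon n+Cnw(k)/A$. Fix $\varepsilon$, $k$ and then $A$ so that this is at most $n/8$.

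\step{Step 5: Escape.}
Let $\pi_m$ be the probability of reaching $m$ before returning to $0$, given $X_1=1$. It decreases to a limit $\pi$. Call $x\neq 0$ \emph{successful} if its first departure is outward. After that departure, the chance of reaching $|X|=n$ before returning to $x$ is $\pi_{n-|x|}$, whatever the past. Counting sites visited once on the side of the exit, Step 4 gives
\[
2\sum_{m=1}^{n-1}\pi_m\ge n-1-n/8.
\]
Hence $\pi>0$.

By Markov's inequality, with probability at least $1/2$ there are at least $3n/4-1$ successful sites by time $\tau$. So there are infinitely many with probability at least $1/2$. After each, the conditional probability of never returning to $[-|x|,|x|]$ is at least $\pi$. By L\'evy's 0--1 law, on this event each site is almost surely visited finitely often. This proves (i), and Schapira's dichotomy gives (ii).
\end{proof}

\subsection{Section \ref{sec:strong}: Steering the Core}\label{app:steer}

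Fix $\beta>1$. The construction must tolerate small errors in \eqref{eq:ode}.

\begin{definition}[Trajectory]
Let $\eta M\ge1$. An \emph{$\eta$-trajectory at scale $M$} started from heights $(h_x)$ consists of nondecreasing right-continuous functions $v_x(\theta)\ge h_x\ge0$ on a compact interval starting at $0$, only finitely many of them nonzero, such that
\[
|v_x-s_x|\le\eta M,\qquad\text{where}\quad s_x(\theta)=h_x+\int_0^\theta\big(f(v_{x-1})+f(v_{x+1})\big).
\]
\end{definition}

\begin{definition}[Poised heights]
Given a threshold $u$ and a unit $\ell$, the \emph{deficit} of $x$ is $d_x=(u-h_x)/\ell$. Heights are \emph{poised} on $\{0,1\}$, facing right, if $u\le h_1\le(1+\eta)u$, if $d_x\ge\ud$ for $x\ne1$, and if $|d_x-d_x^*|\le\varepsilon(1+x^2)$ for all $x$. Here
\[
d^*_x=0\ \text{ on }\{-4,\dots,1\},\qquad d^*_x=1\ \text{ on }\{-6,-5,2,3\},\qquad d^*_x=2\ \text{ elsewhere}.
\]
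Other edges and the other orientation are obtained by translation and reflection.
\end{definition}

\begin{lemma}[Steering]\label{lem:steer}
There are constants $\varepsilon,\ud,R,C$, with $\ud/\varepsilon$ as small as desired, for which the following holds. Let $M_0\ge1$, $y_0=0$ and $y_{j+1}-y_j\in\{0,4\}$, where $y_{j+1}$ may depend on $M_0,\dots,M_j$. There are thresholds $M_j$ with $2\le M_{j+1}/M_j\le C$, associated units and orientations, and a function $f$ such that:
\begin{itemize}
\item[(i)] \textbf{Growth.} The ratio $f(s)/\max(1,s)^\beta$ equals $1$ below $M_0$ and lies in $[1/C,C]$ everywhere. Each $[M_j,M_{j+1})$ splits into at most $C$ intervals on which $f$ is monotone.
\item[(ii)] \textbf{Motion.} Fix $\zeta>0$ and then $\eta$ small, independently of $j$ and $M_0$. Call heights \emph{$j$-admissible} if they are poised at $M_j$ on $\{y_j,y_j+1\}$, with the associated unit and orientation, and $h_x\le M_j(2^{R-|x-y_j|}+\zeta)$. An $\eta$-trajectory at scale $M_j$ started from such heights satisfies
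\[
v_x\le CM_j\big(2^{-|x-y_j|}+\zeta\big)
\]
until some $v_x$ reaches $M_{j+1}$. At that moment $(v_x)$ is $(j+1)$-admissible.
\end{itemize}
For $j=0$ the unit is $M_0/2$ and the orientation is to the right.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:steer}}]
Parameters are chosen in the following order: $H_0$ large, $\varepsilon$ small, $H$ large, $\delta$ small, $\Lambda$ large, $R$ large, $\eta$ small. Step 5 produces a number $\xi^*\in(1/4,1/2)$ depending only on $H_0$. We put $\ud=(1-2\xi^*)/(4H^2)$.

\step{Step 1: Stages.}
We cut $[M_0,\infty)$ into \emph{stages} $[u,u')$. Each has a unit $\ell\le u$, in which its length is measured, and a coefficient $\lambda$. There are three types.
\begin{itemize}
\item On a \emph{flat}, $f=\lambda u$.
\item On a \emph{gate}, $f=\lambda u$ on the \emph{fast part} $[u,u+H\ell)$, and $f=\delta\lambda u$ on the rest.
\item On a \emph{ramp}, $\ell=u$, $u'=e^\Lambda u$ and $f(s)=\lambda s$.
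\end{itemize}
Let $\lambda_-$ be the preceding coefficient, initially $M_0^{\beta-1}$. We take $\lambda=\lambda_-/\delta$ for flats and gates, and $\lambda\ge\Lambda\lambda_-/\delta$ for ramps. Then
\begin{equation}\label{eq:below}
f(s)\le\lambda_-\max(1,s)\qquad\text{for }s<u.
\end{equation}

A trajectory enters a stage when some $v_x$ first reaches $u$. During the stage we measure heights in the unit $\ell$ and time by $t=\lambda u\theta/\ell$. A site in the current flat, or in the fast part of the current gate, \emph{pushes}: it raises both neighbors at rate $1$. Every other site raises them at rate at most $\delta$.

The \emph{ideal motion} sets these small rates, and $\eta$, to zero. In Steps 2--4 it has boundedly many switches, given $H$. Each switch occurs when a site crosses a breakpoint of the current stage while being raised at rate at least $1$. Sites that are not switching stay a positive distance from the next breakpoint. If actual and ideal heights agree up to $o(1)$ before a switch, the switching times therefore agree up to $o(1)$. Between switches, the rates differ by at most $2\delta$. By induction, actual heights at the ends of stages are within $o(1)$ of the ideal ones as $\delta,\eta\to0$, uniformly over sites and over the initial heights considered. When two adjacent sites reach a new stage together, their order is immaterial, since the first pushes the second in after time $o(1)$. It thus suffices to compute the ideal motion with strict margins.

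\step{Step 2: Staircases.}
A \emph{staircase} of length $h$ is a run of $\lceil2h/\ud\rceil$ equal flats of total length $h$. Suppose one of the sites $0,1$ is at the threshold and the other is its higher neighbor. The first pushes until the two are level. Let $a$ and $b$ be the deficits of $-1$ and $2$ at that moment, and suppose that these and all remaining deficits are at least $\ud$.

Sites $0$ and $1$ now rise together and carry $-1$ and $2$ along. The latter never reach the current flat, which is shorter than their lags. At the end, $0$ and $1$ are at the new threshold, $-1$ and $2$ have deficits $a$ and $b$, and every other deficit has increased by $h$. From poised heights, $a=d_{-1}=O(\varepsilon)$ and $b=d_2-d_0=1+O(\varepsilon)$.

\step{Step 3: Gates.}
Suppose $0$ and $1$ enter a gate together, with $0<a<\min(b,H)$ and $b=O(H)$. Suppose the other deficits are $d_x=H^2+O(H+x^2)$ and at least $H^2$. Measure heights from the threshold, and put $q=(H-a)/2$ and $q'=(H+a)/2$.

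Site $-1$ starts pushing at time $a$, and site $2$ at time $b$. Site $0$ leaves the fast part at time $q'$, and site $1$ at time $b+q$. This leaves $-1$ and $2$ at height $q$, still pushing.

Site $-2$ arrives at time $a+d_{-2}$. It pushes $-1$ out of the fast part in time $q'$ and is left at height $q'$. Site $-3$ arrives at time $a+d_{-2}+d_{-3}$, pushes $-2$ out in time $q$, and is left at height $q$. The pattern continues, and the right side is the same. If the gate never ended, the final heights would be
\begin{equation}\label{eq:peaks}
\begin{aligned}
s_0&=H+b+d_{-2},& s_{-1}&=H-a+d_{-3},& s_{-2}&=H+a+d_{-4},\\
s_1&=H+a+d_3,& s_2&=H-a+d_4,& s_3&=H+a+d_5.
\end{aligned}
\end{equation}
The three columns are attained at times $H^2$, $2H^2$ and $3H^2$, up to $O(H)$. The last climbs of $-2$ and $3$ run at rate $1$ from height $q'$, starting at the respective times
\begin{equation}\label{eq:starts}
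a+d_{-2}+d_{-3}\qquad\text{and}\qquad b+d_3+d_4.
\end{equation}

Let the gate have length $\gamma=H^2+O(H)$. Suppose site $3$ reaches $\gamma$ first, with every other site at least $2\ud H^2$ short. At that moment sites $-2,\dots,3$ are within $O(H)$ of $\gamma$, sites $-4,-3,4,5$ are within $O(H)$ of the old threshold, and all others have moved by $O(H)$. Multiply the unit by $H^2$. For large $H$, the heights are then poised on $\{2,3\}$ facing right, even with $\varepsilon/2$ and $2\ud$ in place of $\varepsilon$ and $\ud$. If $-2$ arrives first with the same margin, they are poised on $\{-2,-1\}$ facing left.

\step{Step 4: Choosing the direction.}
Start from heights poised on $\{0,1\}$ facing right. A \emph{cycle} consists of a staircase of length $H$, one flat of length $H$, a staircase of length $H^2$, and a gate.

On the long flat, $0$ and $1$ push for time $t=(H+a)/2$, site $-1$ for time $t-a$, and site $2$ for time $t-b$. No other site arrives. Site $0$ finishes first, ahead of $1$ by $b-a$. After the next staircase the two lags are $t+a-b$ and $t+b-a$. With $G=H^2+2H$, the gate therefore starts from
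\[
a=\tfrac H2-1,\quad b=\tfrac H2+1,\quad d_{-2}=G-\tfrac H2,\quad d_3=G-\tfrac H2+2,
\]
\[
d_{-3}=d_{-4}=G,\qquad d_4=d_5=G+2,
\]
with errors $O(\varepsilon)$ that do not depend on $H$. The final heights \eqref{eq:peaks}, less $H+G$, are
\[
\begin{array}{c|cccccc}
\text{site}&-2&-1&0&1&2&3\\\hline
&\frac H2-1&1-\frac H2&1&1&3-\frac H2&\frac H2+1
\end{array}
\]
and the times \eqref{eq:starts} are $2G-1$ and $2G+5$.

If $\gamma=H+G+H/2$, site $-2$ stops short and site $3$ wins. If $\gamma$ is smaller by $2$, both could reach it, and $-2$ wins because it starts earlier. The margins are at least $1/2$. So a cycle moves the poised edge by $2$ in whichever direction we choose. It changes $u/\ell$ to
\begin{equation}\label{eq:ratio}
H^{-2}(u/\ell)+2+O(1/H).
\end{equation}

\step{Step 5: A ramp remembers the orientation.}
Start from heights poised on $\{0,1\}$ facing right, with $|u/\ell-2|\le\varepsilon$. Apply a staircase of length $H_0\ge3$ and then a ramp. In the ramp's unit the threshold is $1$, and sites outside $\{-1,\dots,2\}$ start at height at most $1/2$. Call $x$ \emph{active} once $v_x\ge1$. Put $U_x=s_x$ for active $x$ and $U_x=0$ otherwise, and write $(\A U)_x=U_{x-1}+U_{x+1}$.

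Consider times $t\le\Lambda$. By \eqref{eq:below}, inactive neighbors raise a site by at most $2\delta$ in total. A site outside $\{-1,\dots,2\}$ is therefore activated only after $\int(\A U)_x\ge1/3$, and it satisfies $U_x\le4\int(\A U)_x$. Gronwall's inequality gives $\sum_xe^{|x|}U_x\le Ce^{22t}$. Active sites thus have $|x|\le22t+C$.

Write $dU_x=(\A U)_x\,dt+\mu_x(dt)$, counting initial values as atoms. The signed measure $\mu_x$ consists of the push absorbed before activation, the jump at activation, and errors of size $O(\delta+\eta\Lambda)$. So its total variation is at most $3$, and it vanishes before time $(|x|-C)/22$. Duhamel's formula gives
\begin{equation}\label{eq:fourier}
\sum_xe^{ikx}U_x(t)=e^{2t\cos k}F_t(k),\qquad F_t(k)=\sum_xe^{ikx}\int_{[0,t]}e^{-2s\cos k}\mu_x(ds).
\end{equation}
Define $m_t=e^{-2t}\sum_xU_x$ and $\xi_t=\sum_xxU_x/\sum_xU_x$. Then $F_t(0)=m_t$ and $F_t'(0)=im_t\xi_t$. The bounds on $\mu_x$ show that
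\begin{equation}\label{eq:settle}
m_t\text{ and }m_t\xi_t\text{ change by at most }C(1+t)^2e^{-2t}\text{ after time }t.
\end{equation}
Sites $0$ and $1$ alone give $\sum_xU_x\ge ce^t$. With \eqref{eq:settle}, this bounds $m_t$ away from zero.

Now take the ideal ramp, run forever from the deficits $d^*$, and let $\xi^*=\lim\xi_t$. Initially $s_{1-x}\ge s_x$ for $x\ge1$, strictly at $x=2$. Put $D_x=U_{1-x}-U_x$ for $x\ge1$. While $D\ge0$, site $1-x$ is activated no later than $x$, so activations preserve $D\ge0$. Between activations, the $D_x$ with $x$ active solve a linear system with nonnegative off-diagonal coefficients and nonnegative forcing. Hence $D\ge0$ always.

Moreover $D_2>0$, and once $3$ is active we have $D_2'\ge D_3$ and $D_3'\ge D_2$. For large $t$, therefore,
\[
m_t\big(\tfrac12-\xi_t\big)=e^{-2t}\sum_{x\ge1}\big(x-\tfrac12\big)D_x\ge ce^{-t}.
\]
By \eqref{eq:settle}, $\xi^*<1/2$.

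On a bounded time interval there are finitely many activations, each at speed at least $1$, so the motion depends continuously on the initial heights and the errors. By \eqref{eq:settle}, this continuity extends to $\xi_t$ for all large $t$. As $H_0\to\infty$, the initial heights become symmetric about $1/2$, so $\xi^*\to1/2$. Fix $H_0$ with $\xi^*>1/4$. For small $\varepsilon,\delta,\eta$ and large $t$, the actual $\xi_t$ is within $(1-2\xi^*)/100$ of $\xi^*$.

\step{Step 6: Refocusing after a ramp.}
Write $m=m_t$ and $\xi=\xi_t$. On $|k|\le1$, the function $F_t$ is uniformly bounded in $C^2$, so $F_t(k)=me^{i\xi k}(1+O(k^2))$. On $1\le|k|\le\pi$, the transform in \eqref{eq:fourier} is $O((1+t)e^{2t\cos1})$. Fourier inversion gives, uniformly in $x$,
\begin{equation}\label{eq:gauss}
U_x=\frac{me^{2t}}{\sqrt{4\pi t}}\Big(e^{-(x-\xi)^2/4t}+O(1/t)\Big).
\end{equation}
The real part of $(1-e^{-ikx})F_t(k)$ is $mk^2(x^2/2-x\xi)+O_x(|k|^3)$, and it is $O(x^2k^2)$ uniformly in $x$. Hence $4t(U_0-U_x)/U_0$ equals $x^2-2x\xi+o(1)$ for fixed $x$, and is $O(x^2)$ uniformly.

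By \eqref{eq:gauss}, the ramp ends at $t=\Lambda/2+O(\log\Lambda)$. Take the new unit $u'/(2\Lambda)$. As $\Lambda\to\infty$, site $0$ finishes first and the deficits are
\[
d_x=x^2-2x\xi+o(1),\qquad d_x=O(x^2)\text{ uniformly}.
\]
By \eqref{eq:gauss}, they exceed $1$ outside a fixed finite set.

Apply a staircase of length $H^2$, which gives $a=4\xi$ and $b=4-4\xi$, and then a gate. Up to $o(1)$, the final heights \eqref{eq:peaks}, less $H+H^2$, are
\[
\begin{array}{c|cccccc}
\text{site}&-2&-1&0&1&2&3\\\hline
&16+12\xi&9+2\xi&8&9-2\xi&16-12\xi&25-6\xi
\end{array}
\]
Take $\gamma=H+H^2+22$. Since $\xi$ is close to $\xi^*<1/2$, site $3$ wins with the margin required in Step 3. The heights are poised again, now with $u/\ell=O(\Lambda)$.

\step{Step 7: Assembling a period.}
Period $j$ starts at threshold $M_j$. It consists of Steps 5 and 6 followed by an odd number of cycles, at least three, and it ends at threshold $M_{j+1}$. By \eqref{eq:ratio}, $O(\log\Lambda)$ cycles restore $|u/\ell-2|\le\varepsilon$. The period makes an even number of moves of size $2$, and all but the first are freely chosen. We choose them to total $y_{j+1}-y_j$.

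The period has $N=O(\log\Lambda)$ flats and gates. The ratio $P=M_{j+1}/M_j$ is at least $e^\Lambda$ and is bounded uniformly in $j$. On entering the ramp, multiply the coefficient by $P^{\beta-1}\delta^N$. Because $\beta>1$, this exceeds $\Lambda/\delta$ for large $\Lambda$. The period then ends with coefficient $M_{j+1}^{\beta-1}$, which proves (i).

It remains to bound the tails. Every site that is ever in the current stage lies within some distance $R_1=R_1(\Lambda)$ of $y_j$. Let $\kappa(\theta)=\int\lambda_-\,d\theta$ over the period. For small $\delta$, each stage contributes at most $1$, so $\kappa\le N+1$. For $|x-y_j|>R_1+1$, inequality \eqref{eq:below} gives
\[
s_x'\le\kappa'\,(s_{x-1}+s_{x+1}+4\eta M_j).
\]
When $4\eta\le\zeta$, comparison for this linear inequality yields, for all $x$,
\[
s_x\le e^{3\kappa}\Big[\big(2^RM_j+2^{R_1+2}M_{j+1}\big)2^{-|x-y_j|}+\zeta M_j\Big].
\]
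This gives the bound in (ii). For large $\Lambda$ we have $e^{3\kappa}/P\le1/32$. Taking $2^R\ge2^{R_1+7}e^{3(N+1)}$ then gives admissibility at the end of the period.
\end{proof}

\subsection{Section \ref{sec:strong}: Contagion around a Moving Core}\label{app:walk}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:strong}}]
Write $L_j=\log M_j$. Apply Lemma \ref{lem:steer} with
\[
y_{j+1}=4\big\lfloor\tfrac\nu4\log_\beta(L_j/L_0)\big\rfloor.
\]
For large $M_0$ the increments are $0$ or $4$, and
\begin{equation}\label{eq:slow}
0\le y_j-y_i\le5+\nu\log_\beta(L_j/L_i)\qquad(i\le j).
\end{equation}
Define $w$ recursively by $w(k)=f(W(k))$. By Lemma \ref{lem:steer}(i), $(1+W(k))^{\beta+1}$ has order $1+k$, so Assumption \ref{ass} holds. For large $M_0$ we also have $w\ge1$. For $s\ge1$, the total variation of $f$ on $[0,s]$ is at most $Cs^\beta$, and that of $1/f$ on $[s,\infty)$ is at most $Cs^{-\beta}$.

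Set $r_j=\lfloor\log_\beta L_j\rfloor-C_0$ and $\chi'=\chi\sqrt\beta$. We choose $\zeta$ small, $C_0$ large, $\chi$ small with $\chi'\le1/(5\beta)$, and finally $M_0$ large. Constants do not depend on $M_0$.

\step{Step 1: The initial path.}
Let $z(h)=\min\{k:W(k)\ge h\}$, and let $\varepsilon'$ be a small multiple of $\varepsilon$. Give the edges of $[-r_0-10,r_0+10]$ the following multiplicities, rounded to integers:
\begin{itemize}
\item $z(M_0/2)$ on $\{-6,-5\}$ and $\{2,3\}$;
\item $(1-\varepsilon')z(M_0)$ on $\{-4,-3\}$, $\{-2,-1\}$ and $\{0,1\}$;
\item $\varepsilon'z(M_0)$ on $\{1,2\}$;
\item $z(M_0^{1-1/(4\beta)})$ on all the others.
\end{itemize}
Take a closed path from $0$ that crosses each edge that many times in each direction, and add a last step to $1$. Adjust the rounding so that $1$ has exactly $z(M_0)$ visits. Below $M_0$ we have $W(k)\sim((\beta+1)k)^{1/(\beta+1)}$. The resulting heights are therefore $0$-admissible, provided $\ud/\varepsilon$ was taken small. The path has positive probability, and we condition on it.

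Let $t_0$ be its length, and let $t_j$ be the first time some height reaches $M_j$. Period $j$ is $[t_j,t_{j+1}]$. We restart all clocks at the beginning of each period, and write $M=M_j$ and $L=L_j$ when the period is clear.

\step{Step 2: Two estimates on clocks.}
Throughout period $j$, the site $X_{t_j}$ has weight at least $cM^\beta$ and all heights are at most $CM$. By Lemma \ref{lem:clock}(ii), both clocks $Y$ leaving $X_{t_j}$ are at most $CM^{1-\beta}$. Let $\theta$ denote the one pointing right.

For $y>X_{t_j}$, each step from $y$ to $y-1$ is preceded by a matching step from $y-1$ to $y$. A later conductance of an edge is at least $c$ times an earlier one, so $Y(y,y-1)\le CY(y-1,y)$. By Lemma \ref{lem:clock}(i), $Y(y,y+1)$ and $Y(y,y-1)$ have equal conditional means at the end of the period. The left side is symmetric. A clock at distance $k$ therefore has conditional mean at most $C^{k+1}M^{1-\beta}$. Consider the event
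\begin{equation}\label{eq:E1}
Y(y,y\pm1)\le M^{1-\beta}e^{L^{2/3}}\qquad\text{whenever }|y-X_{t_j}|\le\sqrt L.
\end{equation}
By Markov's inequality it fails with probability at most $e^{-L^{2/3}/2}$.

Call $y$ \emph{linked} if $|y-X_{t_j}|\le\sqrt L$ and every site from $X_{t_j}$ to $y$ has height at least $M^{1-1/(2\beta)}$ at time $t_j$. Its weight then stays above $cM^{\beta-1/2}$. Since $\sum_kw(k)^{-2}\le C$, the martingale $Y(y,y+1)-Y(y,y-1)$ has quadratic variation at most $CM^{1-2\beta}$. By Doob's inequality, except with probability $C\sqrt LM^{-1/3}$,
\begin{equation}\label{eq:E2}
|Y(y,y+1)-Y(y,y-1)|\le M^{2/3-\beta}\quad\text{throughout the period, for all linked }y.
\end{equation}
For large $M_0$, with probability at least $1/2$ both \eqref{eq:E1} and \eqref{eq:E2} hold in every period. The rest of the proof is deterministic on this event.

On an edge at a linked site, crossings alternate. Its two clocks thus differ by at most the supremum plus the total variation of the reciprocal conductance, which is $O(M^{1/2-\beta})$. With \eqref{eq:E2}, every clock leaving a linked site is within $C\sqrt LM^{2/3-\beta}$ of $\theta$. Summing by parts,
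\begin{equation}\label{eq:sync}
\Big|\sum_{k=t_j}^{n-1}w_k(y)\big(\Delta Y_k(y,y\pm1)-\Delta\theta_k\big)\Big|\le M^{3/4}\qquad\text{for linked $y$ and }n\le t_{j+1}.
\end{equation}

We now show by induction on time that in every period $j$:
\begin{itemize}
\item[(C1)] the heights at $t_j$ are $j$-admissible;
\item[(C2)] every site within $r_j$ of $y_j$ is linked;
\item[(C3)] every other site has height at most $M_j^{1-\chi}$.
\end{itemize}
All three hold at $t_0$. Assume that they hold up to the current time, which lies in period $j$.

\step{Step 3: Confining the walk.}
We claim that the walk stays within $r_j+C$ of $y_j$, and suppose this has held so far. By \eqref{eq:E1} and Lemma \ref{lem:clock}(ii), in period $i\le j$ each height $V(x)$ rises by at most
\[
M_i^{1-\beta+o(1)}\max_\pm\big(1+V(x\pm1)\big)^\beta.
\]
Choose $\chi=\chi_0<\dots<\chi_p<1$ with $\chi_{l+1}<\beta\chi_l$ and $2\beta(1-\chi_p)<\beta-1$. We show that there are constants $b_l$ such that, in each period $j$ so far,
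\[
V(x)\le M_j^{1-\chi_l}\qquad\text{whenever }|x-y_j|\ge r_j+b_l.
\]
For $l=0$ this is (C3). To pass to $l+1$, start from the first period with $M_i\ge M_j^{(1-\chi_{l+1})/2}$. At its beginning, either all heights are $O(M_j^{(1-\chi_{l+1})/2})$, or $i=0$. From then on $|y_i-y_j|\le C$ by \eqref{eq:slow}, and $r_i\le r_j$. For large $b_{l+1}$, the site $x$ therefore lies outside the initial path if $i=0$, and the bound for $l$ applies to its neighbors in all these periods. Their contributions sum to at most $\sum_iM_i^{1-\beta\chi_l+o(1)}\le M_j^{1-\chi_{l+1}}/2$, which gives the bound for $l+1$.

An edge beyond distance $r_j+b_p$ has conductance at most $CM^{2\beta(1-\chi_p)}$. A single crossing would violate \eqref{eq:E1}. This proves the claim, and shows that the period ends in finite time.

\step{Step 4: The heights form a trajectory.}
For $|y-y_j|>r_j$, condition (C3) and \eqref{eq:E1} bound both $\sum w_k(y)\Delta Y_k(y,y\pm1)$ and $\sum w_k(y)\Delta\theta_k$ by $M^{1-\beta\chi+o(1)}$. For the other sites we use \eqref{eq:sync}. Lemma \ref{lem:clock}(ii) gives, for all $x$,
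\begin{equation}\label{eq:mf}
V_n(x)-V_{t_j}(x)=\sum_{k=t_j}^{n-1}\big(w_k(x-1)+w_k(x+1)\big)\Delta\theta_k+O(M^{1-\chi'}).
\end{equation}
Set $v_x=V_k(x)$ on $[\theta_k,\theta_{k+1})$, and give it the current height at the right endpoint. Each jump of $\theta$ is $O(M^{-\beta})$. For large $M_0$, this is therefore an $\eta$-trajectory at scale $M$.

Lemma \ref{lem:steer}(ii) now gives (C1) for the next period. It also gives a radius $R_2\ge10$ beyond which heights are at most $\psi_0M$, where $\psi_0=2C\zeta$. Finally, the largest height rises by order $M$ over a complete period. By \eqref{eq:mf}, such a period has $\theta\ge cM^{1-\beta}$.

\step{Step 5: The upper bound on contagion.}
Define $\sigma\in(0,1)$ by $1-\sigma=\beta^{-1/4}$. Let $i_*$ be the first period with $M_{i_*}\ge M_j^\sigma$. For $i_*\le i\le j$, put $E_i=M_i^{1-\chi'}M_j^{\sigma\chi'}$. By \eqref{eq:slow}, the interval $J=[y_{i_*},y_j]$ has bounded length. At time $t_{i_*}$, heights at distance at least $R_2$ from $J$ are at most $CE_{i_*}$. When $i_*=0$, this follows from Step 1.

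We claim that, for constants $B,C'$ and $\psi_{k+1}=C'\psi_k^\beta$, heights at distance at least $R_2+k$ from $J$ are at most $\psi_kM_i+BE_i$ in period $i$. Step 4 gives the case $k=0$. A height $V$ obeying both the bound for $k$ and $V\le\psi_0M_i$ satisfies
\[
V^\beta M_i^{1-\beta}\le(2\psi_k)^\beta M_i+2B\psi_0^{\beta-1}E_i.
\]
Insert this in \eqref{eq:mf} and sum over periods, using that $M_i$ and $E_i$ grow geometrically. At distance at least $R_2+k+1$, heights are at most
\[
C'\psi_k^\beta M_i+\big(C+CB\psi_0^{\beta-1}\big)E_i.
\]
Taking $B=2C$ and $\zeta$ small proves the claim and gives $\psi_k\le e^{-\beta^k}$.

A site with $|x-y_j|>r_j-5$ corresponds to $k\ge r_j-C$. Its height is thus at most $M^{1-c}+BM^{1-\chi\beta^{1/4}}$, where $c$ does not depend on $\chi$. For $\chi<c$, this is at most $M^{1-\chi}/2$. One step adds at most $1$ to a height. So (C3) persists, including at a change of period.

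\step{Step 6: Chaining.}
Suppose $y$ is linked in a complete period $i$ and starts it at height at least $pM_i$, where $M_i^{-1/(5\beta)}\le p\le1$. By \eqref{eq:sync} and Step 4, both neighbors gain at least $cp^\beta M_i-M_i^{3/4}$. Hence $y$ and its neighbors start the next period at height at least $c'p^\beta M_{i+1}$.

To prove (C2) for period $j+1$, let $k=r_{j+1}+6$ and $i=j+1-k$. Suppose first that $i\ge0$. Start from $X_{t_i}$ with $p=1$. By induction on $l\le k$, all sites within $l$ of $X_{t_i}$ have height at least $e^{-C\beta^l}M_{i+l}$ at time $t_{i+l}$. Two facts allow the induction to continue. First, $C\beta^k\le L_i/(5\beta)$ when $C_0$ is large. Second, the sequence $(y_\cdot)$ moves at most once during these $O(\log L_i)$ periods, so (C2) connects the sites in question to the current highest site and they are linked. Taking $l=k$ proves (C2).

If $i<0$, then $y_{j+1}=0$, $r_{j+1}\le r_0+1$ and $M_{j+1}=M_0^{1+o(1)}$. The initial heights from Step 1 already give (C2). This completes the induction.

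\step{Step 7: The set of recurrent sites.}
In period $j$, every linked site has a clock of size at least $cM^{1-\beta}-C\sqrt LM^{2/3-\beta}>0$, so it is visited. By (C2) and Step 3, the sites visited in that period form an interval with endpoints $y_j\pm r_j+O(1)$.

For $n$ in period $j$, the largest local time has order $M_j^{\beta+1}$ and the range has size $O(\log L_j)$. Hence $\log n$ has order $L_j$, so that $r_j=\rho_n+O(1)$ and $y_j=\nu\rho_n+O(1)$. The endpoints are $(\nu\pm1)\rho_n+O(1)$, which proves that both limits in the proposition are finite.

In particular $\limsup X_n=+\infty$, while $\liminf X_n$ is $-\infty$, finite, or $+\infty$ according as $\nu<1$, $\nu=1$, or $\nu>1$. Since the walk moves by unit steps, (i)--(iii) follow.
\end{proof}

\end{document}
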